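\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Capa}{\operatorname{Cap}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Brunn--Minkowski inequality for planar Riesz capacities]
{Planar Riesz capacities, level sets and the Brunn--Minkowski inequality beyond order one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_\alpha$ be the capacity in $\R^2$ associated with the Riesz kernel $|x|^{\alpha-2}$, $0<\alpha<2$. We study the inequality
$$C_\alpha(K_0+K_1)^{\frac1{2-\alpha}}\geq C_\alpha(K_0)^{\frac1{2-\alpha}}+C_\alpha(K_1)^{\frac1{2-\alpha}}$$
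for compact convex sets. Novaga and Ruffini proved it for $\alpha=1$ and conjectured it for the other orders. Their method breaks down as soon as $\alpha>1$. We show that there is an absolute constant $\alpha_0>1$ such that the inequality holds for all $\alpha<\alpha_0$ and all planar convex sets, with no assumption of symmetry or of bounded eccentricity. We also prove it for anisotropic stable operators of order $\alpha\leq1$. The range $\alpha_0\leq\alpha<2$ is not settled, but we reduce it to the convexity of the level sets of the equilibrium potential. The main tool is a second variation formula whose only term of unknown sign counts the components of the intersections of translated level sets.
\end{abstract}

\maketitle

\section{Introduction}

Given $0<\alpha<2$ and a compact set $K\subset\R^2$, the Riesz capacity of order $\alpha$ is
$$C_\alpha(K)=\bigg(\inf\iint\frac{d\sigma(x)\,d\sigma(y)}{|x-y|^{p}}\bigg)^{-1},\qquad p:=2-\alpha,$$
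where the infimum runs over the probability measures $\sigma$ on $K$. This set function is invariant under translations and homogeneous of degree $p$. Our subject is the corresponding Brunn--Minkowski inequality for convex sets,
\begin{equation}\label{BM}
C_\alpha(K_0+K_1)^{1/p}\geq C_\alpha(K_0)^{1/p}+C_\alpha(K_1)^{1/p}.
\end{equation}

We work with the variational description of the capacity, which makes sense for more general operators. Let $k$ be a kernel such that
\begin{equation}\label{kernel}
k\in C^\infty(\R^2\setminus\{0\})\quad\hbox{is positive, even and homogeneous of degree}~-2-\alpha,
\end{equation}
and put
$$\E(f)=\frac12\iint\big(f(x)-f(y)\big)^2k(x-y)\,dx\,dy,\qquad
Lf(x)=\mathrm{P.V.}\int\big(f(x)-f(y)\big)k(x-y)\,dy.$$
For a convex body $K$, that is, a compact convex set with nonempty interior, let
\begin{equation}\label{cap}
\Capa(K)=\min\big\{\E(f):f\in L^{4/p}(\R^2),~f=1~\hbox{a.e. in}~K\big\}.
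\end{equation}
The minimizer $u$ is the equilibrium potential of $K$. It solves
$$\begin{cases}
Lu=0,&\hbox{in}~\R^2\setminus K,\\
u=1,&\hbox{in}~K,\\
u(x)\to0,&\hbox{as}~|x|\to\infty.
\end{cases}$$
When $k(z)=|z|^{-2-\alpha}$ the operator $L$ is a multiple of $(-\Delta)^{\alpha/2}$ and $\Capa=(2\pi/\alpha)^2C_\alpha$.

For capacities attached to local operators the Brunn--Minkowski inequality is well understood. The logarithmic capacity in the plane, which is the limit case $\alpha=2$ of \eqref{BM}, was treated by Pommerenke \cite{Pommerenke} and Borell \cite{Borell2}. The Newtonian case is due to Borell \cite{Borell1}, with the equality cases found by Caffarelli, Jerison and Lieb \cite{CJL}. For nonlinear capacities see Colesanti and Salani \cite{Colesanti-Salani}. Novaga and Ruffini \cite{Novaga-Ruffini} proved the inequality for $\alpha=1$ in every dimension, and conjectured that it holds for the Riesz capacities of the other orders.

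The proof in \cite{Novaga-Ruffini} regards $K$ as a flat conductor in a space with one more variable $y$, where the level sets of the harmonic potentials can be added in the sense of Minkowski. For general $\alpha$ the extension of Caffarelli and Silvestre \cite{Caffarelli-Silvestre} leads to the equation
$$\Delta U+\frac{1-\alpha}{y}U_y=0.$$
To check that the sum of the level sets defines a subsolution, one needs $(1-\alpha)q^2/y$ to be a convex function of $(q,y)$, where $q=1/|\nabla U|$. This is true exactly when $\alpha\leq1$. Our main result shows that the inequality itself does not stop at this threshold.

\begin{thm}[Riesz capacities]\label{thm:Riesz}
There is an absolute constant $\alpha_0>1$ such that \eqref{BM} holds for every $0<\alpha<\alpha_0$ and all nonempty compact convex sets $K_0,K_1\subset\R^2$. If both sets have smooth boundaries of positive curvature, then equality holds only when they are homothetic.
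\end{thm}

In view of the discussion above, the new part of Theorem \ref{thm:Riesz} is the range $1<\alpha<\alpha_0$. Notice that $\alpha_0$ does not depend on the sets. Segments have zero capacity for $\alpha\leq1$ and positive capacity for $\alpha>1$, so the ratio $C_\alpha/C_1$ is unbounded on convex bodies of unit diameter, however close $\alpha>1$ is to one. Very thin bodies will require a separate argument.

The proof takes place in the plane and makes no use of the extension. For this reason it also applies to anisotropic operators.

\begin{thm}[Anisotropic kernels]\label{thm:anisotropic}
Let $0<\alpha\leq1$ and let $k$ satisfy \eqref{kernel}. Then, for all convex bodies $K_0,K_1\subset\R^2$,
\begin{equation}\label{BMk}
\Capa(K_0+K_1)^{1/p}\geq\Capa(K_0)^{1/p}+\Capa(K_1)^{1/p}.
\end{equation}
\end{thm}

These results fall short of the full conjecture. We say nothing about dimensions higher than two, and we have not computed $\alpha_0$; the value given by the proof is very close to $1$. For the remaining orders in the plane we only have the following conditional statement, which replaces an inequality for pairs of bodies by a property of one potential at a time.

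\begin{thm}[Reduction to convexity of level sets]\label{thm:reduction}
Let $0<\alpha<2$ and let $k$ satisfy \eqref{kernel}. Suppose that, for every convex body with smooth boundary of positive curvature, the sets $\{u\geq c\}$, $0<c<1$, are convex. Then \eqref{BMk} holds for all convex bodies in $\R^2$.
\end{thm}

Let us describe the method. When the support function $h$ of $K$ is replaced by $h+t\varphi$, we build a competitor for \eqref{cap} by moving every level curve of $u$ with normal velocity $\varphi$, evaluated at the normal of that curve. Competitors with parallel level sets go back to P\'olya and Szeg\H{o} \cite{Polya-Szego}. We prove that the energy $E(t)$ of our competitor satisfies
\begin{equation}\label{intro second}
E''(0)\leq4\M(K)\A(\varphi),\qquad\A(\varphi):=\frac12\int_0^{2\pi}\big(\varphi^2-(\varphi')^2\big)\,d\theta.
\end{equation}
The number $\M(K)$ does not depend on $\varphi$. It is an integral of $1-N$, where $N$ is the number of components of the intersection of a level set of $u$ with a translate of another one. In the directions that matter for \eqref{BMk} we have $\A(\varphi)\leq0$ by Bonnesen's inequality. Thus everything depends on showing that $\M(K)\geq0$. This is clear if the level sets are convex. A comparison with dilations gives it for $\alpha\leq1$, and also when the capacity of $K$, measured relative to its diameter, is large compared with $\alpha-1$. When this relative capacity is small we count the components directly.

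Section \ref{section:2} collects the properties of the equilibrium potential and defines $\M(K)$. In Section \ref{section:3} we prove \eqref{intro second} and deduce Theorems \ref{thm:anisotropic} and \ref{thm:reduction}. Bodies of small capacity are studied in Section \ref{section:4}, and the proof of Theorem \ref{thm:Riesz} is completed in Section \ref{section:5}.

\smallskip

\noindent\textbf{Notation.} We set $s=\alpha/2$ and $p=2-\alpha$. A \emph{smooth body} is a convex body whose boundary is $C^\infty$ and has positive curvature. We write
$$\nu(\theta)=(\cos\theta,\sin\theta),\qquad\tau(\theta)=(-\sin\theta,\cos\theta),\qquad
a_\varphi(\theta)=\varphi(\theta)\nu(\theta)+\varphi'(\theta)\tau(\theta),$$
for a smooth $2\pi$--periodic function $\varphi$. If $h$ is the support function of a smooth body $K$, then $a_h(\theta)$ is the point of $\partial K$ with outer normal $\nu(\theta)$, and $\A(h)$ is the area $|K|$. Closed curves are oriented counterclockwise and $d\ell$ is arc length. We put $x\wedge y=x_1y_2-x_2y_1$, and $B_r(x)$ is the open disc of center $x$ and radius $r$.

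\section{Equilibrium potentials of convex bodies}\label{section:2}

In this section and the next one, $0<\alpha<2$, the kernel satisfies \eqref{kernel}, $K$ is a smooth body and $\Omega=\R^2\setminus K$.

\subsection{Known properties}

We use the following facts from potential theory, see \cite{Landkof} for the Riesz kernel and \cite{Port-Stone} for general stable operators. The capacity is increasing under inclusion, translation invariant and homogeneous of degree $p$. Hence it is continuous on convex bodies in the Hausdorff metric. The equilibrium potential $u$ is continuous, increases with $K$, and satisfies $0<u<1$ in $\Omega$. Moreover $u=\Gamma*\mu$, where $\mu\geq0$ is a measure on $K$ and $\Gamma$ is a multiple of the fundamental solution of $L$, which is positive, smooth away from the origin and homogeneous of degree $-p$. In the Riesz case we take $\Gamma(x)=|x|^{-p}$, and then $\mu(K)=C_\alpha(K)$. Since \eqref{cap} is the minimization of a quadratic form on an affine space, every competitor $f$ satisfies
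\begin{equation}\label{orthogonality}
\E(f)=\Capa(K)+\E(f-u).
\end{equation}

Near $\partial K$ the quotient $(1-u)/\operatorname{dist}(\cdot,K)^s$ is $C^\infty$ up to the boundary \cite{Grubb, Abatangelo-RosOton}, and it is positive there by Hopf's lemma \cite{RosOton}. Therefore
\begin{equation}\label{boundary}
(1-u)^{1/s}\in C^\infty(\overline\Omega),\quad\hbox{and its gradient does not vanish on}~\partial K.
\end{equation}
In particular $u\in W^{1,1}_{\rm loc}(\R^2)$. We write
$$T=(T_1,T_2)=-\nabla u,$$
so that $T=0$ in the interior of $K$. As $|x|\to\infty$, $|T(x)|$ is comparable to $|x|^{-1-p}$ and $\nabla T(x)=O(|x|^{-2-p})$.

\subsection{Level sets}

For $0<c<1$ let $A_c=\{u\geq c\}$.

\begin{lem}[Starshapedness]\label{lem:star}
For every $o\in K$, the function $u$ is nonincreasing along the rays issued from $o$, and
\begin{equation}\label{star}
(x-o)\cdot T(x)>0,\quad\hbox{for all}~x\in\Omega.
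\end{equation}
Each $A_c$ is bounded by a smooth Jordan curve. The field $T/|T|$ extends smoothly to $\overline\Omega$, has bounded gradient, and coincides on $\partial K$ with the outer normal of $K$.
\end{lem}

\begin{proof}
For $\lambda\geq1$, the function $u(o+\lambda(\cdot-o))$ is the equilibrium potential of a subset of $K$, so it lies below $u$. This gives the first assertion, and shows that $D=(x-o)\cdot T\geq0$. By homogeneity of $\Gamma$, the function $D$ is the convolution of $\Gamma$ with a distribution supported in $K$. Thus $LD=0$ in $\Omega$. Since $D\not\equiv0$, at a zero of $D$ in $\Omega$ we would have $LD<0$. This proves \eqref{star}. The rest follows from \eqref{star}, \eqref{boundary} and the behavior of $T$ at infinity.
\end{proof}

Let $A,B$ be compact sets bounded by smooth Jordan curves. For $x\in\partial A$ and $y\in\partial B$, we denote the outer normals by $\nu(\theta_x)$ and $\nu(\theta_y)$, and the angle between them by $\delta\in[0,\pi]$. The map $(x,y)\mapsto y-x$ from $\partial A\times\partial B$ to $\R^2$ has Jacobian $\sin\delta$. By Sard's theorem, for almost every $z$ the curves $\partial A$ and $\partial B-z$ meet transversally. For such $z$, the set $A\cap(B-z)$ has a finite number $N(z)$ of components, each bounded by a piecewise smooth Jordan curve with convex corners. We identify the corners with the pairs $(x,y)\in\partial A\times\partial B$ such that $y-x=z$. The area formula gives
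\begin{equation}\label{area formula}
\int_{\R^2}\sum_{\rm corners}F(x,y)\,dz=\int_{\partial A}\int_{\partial B}F(x,y)\sin\delta\,d\ell_y\,d\ell_x.
\end{equation}
If $N(z)\geq2$ then every component has a corner. Hence $(N(z)-1)_+$ never exceeds the number of corners.

When $A=A_c$ and $B=A_{c'}$ we write $N=N_{c,c'}$. By \eqref{area formula} and the coarea formula, for $F\geq0$,
\begin{equation}\label{coarea}
\iint_{0<c'<c<1}\int_{\R^2}\sum_{\rm corners}F\,dz\,dc\,dc'=\iint_{\{u(x)>u(y)\}}F(x,y)|T(x)\wedge T(y)|\,dx\,dy.
\end{equation}
If $z\in K-K$, there is $o\in K$ with $o+z\in K$. Both $A_c$ and $A_{c'}-z$ are starshaped with respect to $o$, and so
\begin{equation}\label{short jumps}
N_{c,c'}(z)=1,\quad\hbox{for}~z\in K-K.
\end{equation}

\begin{defn}
For a smooth body $K$ we set
$$\M(K)=\iint_{0<c'<c<1}\int_{\R^2}\big(1-N_{c,c'}(z)\big)k(z)\,dz\,dc\,dc'.$$
\end{defn}

This integral converges absolutely. Indeed, $K-K$ contains a disc $B_r(0)$. By \eqref{short jumps} the positive part is finite, and by \eqref{coarea} the negative part is at most
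\begin{equation}\label{long jumps}
\iint_{\{|x-y|\geq r\}}k(x-y)|T(x)||T(y)|\,dx\,dy.
\end{equation}
This is finite because $T\in L^1+L^2$ and $k\chi_{\{|z|\geq r\}}\in L^1\cap L^\infty$.

\section{Second variation and a criterion for the Brunn--Minkowski inequality}\label{section:3}

The three theorems of the Introduction will be derived from the following one.

\begin{thm}[Criterion]\label{thm:criterion}
If $\M(K)\geq0$ for every smooth body $K$, then \eqref{BMk} holds for all convex bodies. For smooth bodies that are not homothetic the inequality is strict.
\end{thm}

If all the sets $A_c$ are convex then $N_{c,c'}\leq1$, so Theorem \ref{thm:reduction} is an immediate consequence.

\subsection{A pair of level sets}

Given two points $\theta,\theta'$ of the circle at distance $\delta\in[0,\pi]$, let $[\theta,\theta']$ be a shortest arc joining them. We define
$$R_\varphi(\theta,\theta')=\sin\delta\int_{[\theta,\theta']}\big((\varphi')^2-\varphi^2\big)
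-\big(\varphi(\theta)^2+\varphi(\theta')^2\big)\cos\delta+2\varphi(\theta)\varphi(\theta').$$

\begin{lem}\label{lem:R}
We have $R_\varphi\geq0$. If $R_\varphi\equiv0$ then $\varphi''+\varphi=0$.
\end{lem}

\begin{proof}
On an interval of length $0<\delta<\pi$, with prescribed boundary values, the functional $\int((\varphi')^2-\varphi^2)$ is strictly convex. Its minimizer solves $\varphi''+\varphi=0$, and its minimum is
$$\frac{(\varphi(\theta)^2+\varphi(\theta')^2)\cos\delta-2\varphi(\theta)\varphi(\theta')}{\sin\delta}.$$
The cases $\delta=0$ and $\delta=\pi$ follow by continuity.
\end{proof}

The next computation starts like the second variation of the fractional perimeter, see \cite{FFMMM}. We then integrate the Gauss--Bonnet formula over translations, as is done to obtain the kinematic formulas of integral geometry \cite{Schneider-Weil}.

\begin{lem}[Second variation of the interaction]\label{lem:pair}
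Let $A,B$ be compact sets bounded by smooth Jordan curves, with $A$ contained in the interior of $B$. For small $t$, let $A_t,B_t$ be the sets bounded by the images of $\partial A,\partial B$ under $x\mapsto x+ta_\varphi(\theta_x)$, and let
$$I(t)=\int_{A_t}\int_{\R^2\setminus B_t}k(x-y)\,dy\,dx.$$
Then
\begin{equation}\label{pair}
I''(0)=2\A(\varphi)\int_{\R^2}\big(1-N(z)\big)k(z)\,dz-\int_{\partial A}\int_{\partial B}k(x-y)R_\varphi(\theta_x,\theta_y)\,d\ell_y\,d\ell_x.
\end{equation}
\end{lem}

\begin{proof}
Since $a_\varphi'=(\varphi''+\varphi)\tau$, the deformation preserves the normal at each point. Its normal velocity is $\varphi$, and it turns $d\ell$ into $d\ell+t(\varphi''+\varphi)\,d\theta$. Here $d\theta$ is the signed curvature times $d\ell$; the curves need not be convex. Let $P_t=k*\chi_{\R^2\setminus B_t}$ and $Q_t=k*\chi_{A_t}$. Then
$$I'(t)=\int_{\partial A_t}\varphi P_t\,d\ell-\int_{\partial B_t}\varphi Q_t\,d\ell.$$
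Write $P=P_0$, $Q=Q_0$, and let $\iint$ stand for integration over $\partial A\times\partial B$. Differentiating again,
\begin{align*}
I''(0)&=\int_{\partial A}\big[\varphi(\varphi''+\varphi)P\,d\theta+\varphi\,a_\varphi\cdot\nabla P\,d\ell\big]
-\int_{\partial B}\big[\varphi(\varphi''+\varphi)Q\,d\theta+\varphi\,a_\varphi\cdot\nabla Q\,d\ell\big]\\
&\quad-2\iint k(x-y)\varphi(\theta_x)\varphi(\theta_y).
\end{align*}
For the tangential part of $a_\varphi$ we use that $\int\varphi\varphi'\partial_\tau P\,d\ell=-\int(\varphi\varphi')'P\,d\theta$, and the same for $Q$. For the normal part, the divergence theorem gives
$$\partial_\nu P(x)=\int_{\partial B}k(x-y)\cos\delta\,d\ell_y,\qquad
\partial_\nu Q(y)=-\int_{\partial A}k(x-y)\cos\delta\,d\ell_x.$$
Therefore, with $g=\varphi^2-(\varphi')^2$,
\begin{equation}\label{before GB}
\begin{aligned}
I''(0)&=\int_{\partial A}gP\,d\theta-\int_{\partial B}gQ\,d\theta\\
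&\quad+\iint k(x-y)\big[\big(\varphi(\theta_x)^2+\varphi(\theta_y)^2\big)\cos\delta-2\varphi(\theta_x)\varphi(\theta_y)\big].
\end{aligned}
\end{equation}

Along a piecewise smooth Jordan curve the normal angle increases in total by $2\pi$, counting the jumps at the corners. Hence the integral of the periodic function $g$ against this angle is $\int_0^{2\pi}g=2\A(\varphi)$. We apply this to $A$ and to each component of $A\cap(B-z)$, and subtract. For almost every $z$ we get
$$\int_{\{x\in\partial A:\,x+z\notin B\}}g\,d\theta-\int_{\{y\in\partial B:\,y-z\in A\}}g\,d\theta
=2\A(\varphi)\big(1-N(z)\big)+\sum_{\rm corners}\int_{[\theta_x,\theta_y]}g.$$
All the terms vanish for small $z$. We multiply by $k(z)$, integrate and use \eqref{area formula} to obtain
$$\int_{\partial A}gP\,d\theta-\int_{\partial B}gQ\,d\theta
=2\A(\varphi)\int(1-N)k\,dz+\iint k(x-y)\sin\delta\int_{[\theta_x,\theta_y]}g.$$
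Together with \eqref{before GB}, this is \eqref{pair}.
\end{proof}

\subsection{The competitor}

Let $K$ be a smooth body with support function $h$. For small $|t|$, the function $h+t\varphi$ is the support function of a smooth body $K^t$. Define the angle $\Theta$ on $\overline\Omega$ by $T/|T|=\nu(\Theta)$, and let $X=a_\varphi(\Theta)$. By Lemma \ref{lem:star}, $X$ extends to a smooth bounded field on $\R^2$ with bounded gradient. For small $|t|$ the map $\Phi_t=\mathrm{id}+tX$ is a diffeomorphism of the plane. It sends $a_h(\theta)$ to $a_{h+t\varphi}(\theta)$, so $\Phi_t(K)=K^t$. Hence
\begin{equation}\label{touching}
\Capa(K^t)\leq E_\varphi(t):=\E(u\circ\Phi_t^{-1}),\quad\hbox{with equality at}~t=0.
\end{equation}

\begin{prop}[Second variation of the energy]\label{prop:second}
The function $E_\varphi$ is smooth near $t=0$ and
$$E_\varphi''(0)\leq4\M(K)\A(\varphi).$$
The inequality is strict unless $\varphi''+\varphi=0$.
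\end{prop}

\begin{proof}
The set of pairs $(c,c')$ with $u(y)<c'<c\leq u(x)$ has area $\frac12(u(x)-u(y))_+^2$. Thus
$$E_\varphi(t)=2\iint_{0<c'<c<1}I_{c,c'}(t)\,dc\,dc',$$
where
$$I_{c,c'}(t)=\int_{A_c}\int_{\R^2\setminus A_{c'}}k\big(\Phi_t(x)-\Phi_t(y)\big)\det\nabla\Phi_t(x)\det\nabla\Phi_t(y)\,dy\,dx.$$
Since $X$ is Lipschitz, \eqref{kernel} shows that each derivative in $t$ of the last integrand is bounded by a multiple of $k(x-y)$. As $\E(u)<\infty$, we can differentiate under all the integral signs. Now $I_{c,c'}$ is the function of Lemma \ref{lem:pair} for $A=A_c$ and $B=A_{c'}$. The inequality follows by integrating \eqref{pair} and using Lemma \ref{lem:R}. Every direction occurs as a normal of every level curve, so the last integral in \eqref{pair} is positive unless $R_\varphi\equiv0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}

We recall Bonnesen's inequality in the relative form due to Blaschke, see \cite[Lemma~4.1]{BLYZ}. Let $K_0,K_1$ be planar convex bodies with mixed area $V(K_0,K_1)$. Let $r$ be the largest number such that a translate of $rK_0$ is contained in $K_1$, and let $R$ be the smallest number such that a translate of $RK_0$ contains $K_1$. Then
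\begin{equation}\label{Bonnesen}
|K_1|-2\lambda V(K_0,K_1)+\lambda^2|K_0|\leq0,\quad\hbox{for}~r\leq\lambda\leq R.
\end{equation}

Let $K_0,K_1$ be smooth bodies of capacity $1$, with support functions $h_0,h_1$, that are not translates of each other. Then $\varphi=h_1-h_0$ does not solve $\varphi''+\varphi=0$. The monotonicity and homogeneity of the capacity give $r\leq1\leq R$. By \eqref{Bonnesen} with $\lambda=1$,
$$\A(\varphi)=|K_1|-2V(K_0,K_1)+|K_0|\leq0.$$
Suppose that $\lambda\mapsto\Capa((1-\lambda)K_0+\lambda K_1)$ attains its minimum over $[0,1]$ at an interior point, and call $K$ the corresponding smooth body. By \eqref{touching}, $E_\varphi$ has a local minimum at $t=0$. On the other hand, Proposition \ref{prop:second} gives $E_\varphi''(0)<4\M(K)\A(\varphi)\leq0$. This contradiction shows that
\begin{equation}\label{quasiconcave}
\Capa\big((1-\lambda)K_0+\lambda K_1\big)>1,\quad\hbox{for}~0<\lambda<1.
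\end{equation}
For two smooth bodies that are not homothetic, let $F_i=\Capa(K_i)^{1/p}$. Applying \eqref{quasiconcave} to $K_i/F_i$ with $\lambda=F_1/(F_0+F_1)$ we obtain \eqref{BMk} with strict inequality. Homothetic bodies give equality, and general convex bodies are reached by approximation. \qed

\subsection{Comparison with dilations}

For $\varphi=h$ the capacity of $K^t$ is known exactly. We can then read Proposition \ref{prop:second} as a lower bound for $\M(K)$.

\begin{prop}\label{prop:dilation}
Let $w=(x-a_h(\Theta))\cdot T$ in $\Omega$, and $w=0$ in $K$. Then
$$4|K|\M(K)\geq2\E(w)+p(1-\alpha)\Capa(K).$$
\end{prop}

\begin{proof}
Take $\varphi=h$, so that $K^t=(1+t)K$. The equilibrium potential of $K^t$ is $U_t=u(\cdot/(1+t))$. By \eqref{orthogonality},
$$E_h(t)=(1+t)^p\Capa(K)+\E\big(U_t-u\circ\Phi_t^{-1}\big).$$
The last term is therefore smooth in $t$. It is nonnegative and vanishes at $t=0$. At every point outside $\partial K$ we have $(U_t-u\circ\Phi_t^{-1})/t\to w$ as $t\to0$. By Fatou's lemma,
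$$E_h''(0)\geq p(p-1)\Capa(K)+2\E(w).$$
Since $\A(h)=|K|$ and $p-1=1-\alpha$, we conclude by Proposition \ref{prop:second}.
\end{proof}

For $\alpha\leq1$ this gives $\M(K)\geq0$, and Theorem \ref{thm:anisotropic} follows from Theorem \ref{thm:criterion}.

\section{Bodies of small capacity}\label{section:4}

From now on
$$k(z)=|z|^{-2-\alpha},\qquad1<\alpha\leq9/8,$$
and $C,c_0$ are positive absolute constants, which do not depend on $\alpha$ or $K$. The value of $C$ may vary from line to line.

The sign of $\M(K)$ is not affected by similarities. We say that a smooth body $K$ is \emph{normalized} if its projections on the coordinate axes are $[0,1]$ and $[-b,b]$, respectively, where $2b\leq1$ is the minimal width of $K$. Every smooth body is similar to a normalized one. For normalized $K$ we put
$$\eta=C_\alpha(K)=\mu(K).$$

\begin{thm}[Small capacity]\label{thm:small}
There is an absolute constant $\eta_0>0$ such that $\M(K)>0$ for every normalized body with $\eta\leq\eta_0$.
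\end{thm}

The proof occupies the remainder of the section. We may assume that $\eta\leq1/2$.

\subsection{Geometric preliminaries}

The width $h(\theta)+h(\theta+\pi)$ has a critical point at $\theta=\pi/2$. Hence the highest and the lowest points of $K$ lie on one vertical line $\{x_1=\xi\}$. The first component of the outer normal of $K$ is negative to the left of this line and positive to its right. By convexity $|K|\geq b$, and so $K$ contains a horizontal segment of length $1/2$. Moreover,
\begin{equation}\label{b eta}
b\leq|K|=\int_Ku\,dx\leq\eta\sup_{\zeta\in K}\int_K|x-\zeta|^{-p}\,dx\leq C\eta.
\end{equation}
Next, we have
\begin{equation}\label{gradient}
T(x)=p\int_K\frac{x-\zeta}{|x-\zeta|^{p+2}}\,d\mu(\zeta),\quad x\in\Omega.
\end{equation}
It follows that, for every unit vector $e$,
\begin{equation}\label{half plane}
T(x)\cdot e>0,\quad\hbox{whenever}~x\cdot e>\max_{\zeta\in K}\zeta\cdot e.
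\end{equation}

Let $v=1-u$. Then $v\geq1/2$ outside $B_3(0)$. We define
$$v_0=\min\{v(x):|x_2|=2b\}>0.$$
By \eqref{half plane}, this minimum is attained at a point $x^0$ with $0\leq x^0_1\leq1$, and $v\geq v_0$ in $\{|x_2|\geq2b\}$. If $c>c'>1-v_0$, then $A_c$ and $A_{c'}$ lie in the strip $\{|x_2|<2b\}$, so that $N_{c,c'}(z)=0$ for $|z_2|\geq4b$. Therefore
\begin{equation}\label{positive part}
\M(K)\geq c_0v_0^2b^{-\alpha}-\mathcal{H},\qquad
\mathcal{H}:=\iint_{0<c'<c<1}\int\big(N_{c,c'}(z)-1\big)_+k(z)\,dz\,dc\,dc'.
\end{equation}
Our task is to show that $\mathcal{H}$ is a small multiple of $v_0^2b^{-\alpha}$.

\begin{lem}\label{lem:BV}
For every disc $B$ of radius $r$ we have $\displaystyle\int_B|T|\,dx\leq Cr\sup_Bv$.
\end{lem}

\begin{proof}
For a unit vector $e$ consider the strip $S=K+\R e$. By Lemma \ref{lem:star}, on every line of $S$ parallel to $e$ the function $v$ first decreases and then increases. By \eqref{half plane}, $T\cdot e^\perp$ has constant sign on each side of $S$. Thus
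$$\int_{B\cap S}|T\cdot e|\,dx+\int_{B\setminus S}|T\cdot e^\perp|\,dx\leq Cr\sup_Bv.$$
We use this with $e=(1,0)$ and with $e=(1,1)/\sqrt2$. At each point, the two inequalities involve the components of $T$ along two lines that form an angle of $\pi/4$, and these control $|T|$.
\end{proof}

\subsection{Two comparison lemmas}

We say that $g\geq0$ is a \emph{subsolution} in an open set $O$ if $\int g(y)(1+|y|)^{-2-\alpha}\,dy<\infty$, $g$ is continuous in $O$, and $g$ is smooth with $Lg\leq0$ in $O\cap\{g>0\}$. For example, $v$ is a subsolution in $\R^2$.

\begin{lem}\label{lem:mean}
If $g\geq0$ is a subsolution in $B_{2r}(x)$, then
$$g(x)\leq Cr^\alpha\int_{|y-x|>r}g(y)k(x-y)\,dy.$$
\end{lem}

\begin{proof}
By the maximum principle and the Poisson formula of M.~Riesz \cite{Landkof}, for $r<R<2r$,
$$g(x)\leq\frac{\sin\pi s}{\pi^2}\int_{|y-x|>R}\frac{R^\alpha g(y)}{(|y-x|^2-R^2)^s|y-x|^2}\,dy.$$
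We average in $R$, and recall that $s\leq9/16$.
\end{proof}

The barrier in the next lemma is the one behind the boundary Harnack principle in arbitrary open sets of Bogdan, Kulczycki and Kwa\'snicki \cite{BKK}. We give the proof since we need constants that are uniform in $\alpha$. Let
$$\mathcal{T}(x,r)=r^\alpha\int_{|y-x|>r}v(y)k(x-y)\,dy.$$

\begin{lem}\label{lem:barrier}
Let $f$ be bounded in $\R^2$, continuous in $B_r(x^*)$, and nonpositive outside $B_{r/2}(x^*)\setminus K$. Suppose that $f$ is smooth and satisfies $Lf\leq\Lambda r^{-\alpha}$ in $\{f>0\}$, for some $\Lambda>0$. Then
$$f(x^*)\,\mathcal{T}(x^*,r)\leq C\Lambda v(x^*).$$
\end{lem}

\begin{proof}
Let $\widetilde v=v\chi_{B_r(x^*)}$. For $x\in B_{r/2}(x^*)\setminus K$, since $Lv(x)=0$,
$$L\widetilde v(x)=\int_{|y-x^*|>r}v(y)k(x-y)\,dy\geq C_1^{-1}r^{-\alpha}\mathcal{T}(x^*,r),$$
with an absolute constant $C_1$. If $f-C_1\Lambda\widetilde v/\mathcal{T}(x^*,r)$ were positive somewhere, it would attain a positive global maximum at a point of $B_{r/2}(x^*)\setminus K$ where $f>0$. At that point $L$ of this function would be positive, contrary to our bounds on $Lf$ and $L\widetilde v$.
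\end{proof}

\subsection{Estimates for the potential}

Let us write
$$\rho(x)=|x_2|+b,\qquad d(x)=\min\{x_1,1-x_1\}.$$
We fix $\psi\in C_c^\infty(B_{1/2}(0))$ with $0\leq\psi\leq1$ and $\psi(0)=1$.

\begin{lem}[Growth]\label{lem:growth}
We have $b^{1/4}\leq Cv_0$. If $0<x_1<1$ and $r\geq\rho(x)/2$, then
\begin{equation}\label{growth}
\sup_{B_r(x)}v\leq Cv_0\Big(\frac{r}{b\,d(x)}\Big)^{1/4}.
\end{equation}
\end{lem}

\begin{proof}
In one dimension, for $0<\gamma<\alpha$ and $t\neq0$,
$$(-\partial_{tt})^s|t|^\gamma=4^s\,\frac{\Gamma_0(\frac{1+\gamma}2)\,\Gamma_0(\frac{\alpha-\gamma}2)}
{\Gamma_0(-\frac\gamma2)\,\Gamma_0(\frac{1+\gamma-\alpha}2)}\,|t|^{\gamma-\alpha},$$
where $\Gamma_0$ is Euler's Gamma function. This is negative for $\gamma=1/4>\alpha-1$. Thus, given $r\geq4b$, the function $q(x)=r^{-1/4}(|x_2|^{1/4}-b^{1/4})$ satisfies $Lq\leq0$ for $x_2\neq0$. Let $\psi_r=\psi((\cdot-x^0)/r)$ and $f=q\psi_r$. Then $f\leq0$ in $K$, and
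$$Lf(x)=\psi_r(x)Lq(x)+q(x)L\psi_r(x)-\int\big(q(x)-q(y)\big)\big(\psi_r(x)-\psi_r(y)\big)k(x-y)\,dy.$$
On the support of $\psi_r$ we have $|q|\leq1$. The last integral is bounded in absolute value by
$$Cr^{-\alpha}\int|z|^{1/4}\min\{|z|,1\}|z|^{-2-\alpha}\,dz\leq Cr^{-\alpha},$$
because $1<\alpha\leq9/8$. So $Lf\leq Cr^{-\alpha}$ in $\{f>0\}$. As $f(x^0)=(2^{1/4}-1)(b/r)^{1/4}$, Lemma \ref{lem:barrier} gives $\mathcal{T}(x^0,r)\leq Cv_0(r/b)^{1/4}$. By Lemma \ref{lem:mean}, $v(x)\leq C\mathcal{T}(x,2r)\leq C\mathcal{T}(x^0,r)$ when $|x-x^0|\leq r$. Hence
\begin{equation}\label{growth at x0}
v(x)\leq Cv_0\big(1+|x-x^0|/b\big)^{1/4},\quad x\in\R^2.
\end{equation}
Taking $|x|=3$ we find that $b^{1/4}\leq Cv_0$.

We now move this estimate along $K$ by dilations. Let $0<x_1<1$. Take $o\in K$ with $o_1=0$ if $x_1\leq x_1^0$, and with $o_1=1$ otherwise. There is $\lambda\in[1,1/d(x)]$ such that $\widetilde x=o+\lambda(x-o)$ has first coordinate $x^0_1$. Then $|\widetilde x-x^0|\leq3b+\lambda\rho(x)\leq4\rho(x)/d(x)$. By Lemma \ref{lem:star} and \eqref{growth at x0},
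$$v(x)\leq v(\widetilde x)\leq Cv_0\Big(\frac{\rho(x)}{b\,d(x)}\Big)^{1/4}.$$
If $r<d(x)/2$ we apply this at each point of $B_r(x)$ to get \eqref{growth}. If $r\geq d(x)/2$, then \eqref{growth} follows from $v\leq1\leq Cv_0b^{-1/4}$.
\end{proof}

To the left of the line $\{x_1=\xi\}$ one expects $T_1$ to be negative. The next lemma bounds its positive part in terms of the capacity.

\begin{lem}[Almost monotonicity]\label{lem:monotone}
Let $0<\kappa<1$. If $x^*\in\Omega$, $0\leq x^*_1\leq\xi-\kappa$ and $|x^*_2|\leq1$, then
$$T_1(x^*)\leq C\eta\kappa^{-4}v(x^*).$$
\end{lem}

\begin{proof}
Let $g=(T_1)_+$ in $\Omega$ and $g=0$ in $K$. By the last assertion of Lemma \ref{lem:star}, $g$ vanishes near each point of $K\cap\{x_1<\xi\}$. Since $LT_1=0$ in $\Omega$ and $g\geq T_1$, it follows that $g$ is a subsolution in the whole half plane $\{x_1<\xi\}$.

Take $o\in K$ with $o+(1/2,0)\in K$. Applying \eqref{star} at both points we obtain $g\leq2(x-o)\cdot T$. After an integration by parts,
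$$\int_{B_5(o)}g\,dx\leq-2\int_{B_5(o)}(x-o)\cdot\nabla u\,dx\leq4\int_{B_5(o)}u\,dx\leq C\eta.$$
Outside $B_5(o)$ we have $g\leq C\eta$, by \eqref{gradient}. Let $r=\kappa/2$ and $B=B_r(x^*)$. Lemma \ref{lem:mean}, with radius $\kappa/8$, gives $S:=\sup_Bg\leq C\eta\kappa^{-2}$.

Consider $f=g\chi_B-S(1-\psi_r)$, where now $\psi_r=\psi((\cdot-x^*)/r)$. Then $f\leq0$ outside $B_{r/2}(x^*)\setminus K$, and $f(x^*)=g(x^*)$. At a point $x$ where $f>0$ we also have $g>0$, so
$$Lf(x)\leq\int_{\R^2\setminus B}g(y)k(x-y)\,dy+S|L\psi_r(x)|\leq C\eta\kappa^{-2}r^{-\alpha}.$$
Finally $\kappa^\alpha\leq C\mathcal{T}(x^*,r)$, since $v\geq1/2$ outside $B_3(0)$. The conclusion follows from Lemma \ref{lem:barrier}.
\end{proof}

Where Lemma \ref{lem:monotone} does not apply we use a cruder bound. By \eqref{star} at the point $o\in K$ with $o_1=1$,
\begin{equation}\label{crude}
T_1(x)\leq\frac{\rho(x)|T_2(x)|}{1-x_1},\quad\hbox{for}~x\in\Omega,~x_1<1.
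\end{equation}

\subsection{Proof of Theorem \ref{thm:small}}

Let $0<\varepsilon\leq1/8$, to be chosen, and let $\kappa=\varepsilon^3$. We split $\mathcal{H}=\mathcal{H}_{\rm far}+\mathcal{H}_{\rm near}$, according to whether $|z|\geq\kappa$ or $|z|<\kappa$.

\smallskip

\noindent\emph{Step 1. Long translations.} By Lemma \ref{lem:BV} and \eqref{gradient}, the norms of $T$ in $L^1(B_4(0))$ and in $L^2(\R^2\setminus B_4(0))$ are at most $C$. Since $\mathcal{H}_{\rm far}$ is bounded by \eqref{long jumps} with $r=\kappa$, Young's inequality gives $\mathcal{H}_{\rm far}\leq C\kappa^{-4}$. By Lemma \ref{lem:growth} and \eqref{b eta},
$$1\leq Cv_0^2b^{-1/2}\leq Cb^{1/2}v_0^2b^{-\alpha}\leq C\eta^{1/2}v_0^2b^{-\alpha}.$$
Therefore
\begin{equation}\label{far}
\mathcal{H}_{\rm far}\leq C\eta^{1/2}\kappa^{-4}v_0^2b^{-\alpha}.
\end{equation}

\noindent\emph{Step 2. Counting components for short translations.} The set $K-K$ contains $B_{2b}(0)$. By \eqref{short jumps} we only need to consider $2b\leq|z|<\kappa$. Fix $c>c'$ and such a $z$ for which the intersection is transversal. Let $\xi'$ be the point of $[\varepsilon,1-\varepsilon]$ closest to $\xi$. The line $\{x_1=\xi'\}$ meets both $K$ and $K-z$. By Lemma \ref{lem:star} it cuts $A_c$ and $A_{c'}-z$ in intervals. Hence at most one component of $A_c\cap(A_{c'}-z)$ meets this line, and $(N_{c,c'}(z)-1)_+$ is at most the number of components lying strictly on one side of it. We estimate the contribution $\mathcal{H}_{\rm left}$ of the components on the left. Those on the right are handled by the reflection $x_1\mapsto1-x_1$.

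Take a component on the left and a point $x$ of it where the first coordinate is maximal. Let $y=x+z$, so that $x_1,y_1<\xi'+\kappa<1$. By \eqref{crude}, no level curve has outer normal $(1,0)$ at $x$ or at $y$. Thus $(x,y)$ must be a corner, and $(1,0)$ is a linear combination with positive coefficients of the independent vectors $T(x)$ and $T(y)$. Consequently $T_2(x)T_2(y)<0$, and
\begin{equation}\label{wedge}
\begin{aligned}
|T(x)\wedge T(y)|&=T_1(x)|T_2(y)|+T_1(y)|T_2(x)|\\
&\leq T_1(x)_+|T(y)|+T_1(y)_+|T(x)|.
\end{aligned}
\end{equation}
By \eqref{half plane}, $T_2$ is positive above the strip $\{|x_2|\leq b\}$ and negative below it. As $T_2(x)$ and $T_2(y)$ have opposite signs, $|z|\geq|x_2|-b$. This gives $\rho(x)\leq|z|+2b\leq2|z|$, and in the same way $\rho(y)\leq2|z|$.

We now apply \eqref{coarea}, with $F$ equal to $k(x-y)$ times the characteristic function of these corners. We use \eqref{wedge} and exchange $x$ and $y$ in its last term. Since $T_1<0$ for $x_1<0$, we arrive at
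\begin{equation}\label{left}
\mathcal{H}_{\rm left}\leq\int_{Z}T_1(x)_+G(x)\,dx,\qquad
G(x):=\int_{|y-x|\geq\rho(x)/2}k(x-y)|T(y)|\,dy,
\end{equation}
where $Z=\{0<x_1<\xi'+\kappa,~\rho(x)\leq2\kappa\}$.

\smallskip

\noindent\emph{Step 3. Estimate of \eqref{left}.} We sum over dyadic annuli by means of Lemmas \ref{lem:BV} and \ref{lem:growth}. With $\rho=\rho(x)$ and $d=d(x)$,
$$G(x)\leq C\sum_{j\geq0}(2^j\rho)^{-1-\alpha}v_0\Big(\frac{2^j\rho}{bd}\Big)^{1/4}\leq Cv_0(bd)^{-1/4}\rho^{-3/4-\alpha}.$$
Let $Z_1=Z\cap\{x_1\leq\xi-\kappa\}$ and $Z_2=Z\setminus Z_1$. By Lemmas \ref{lem:monotone} and \ref{lem:growth},
\begin{equation}\label{Z1}
\int_{Z_1}(T_1)_+G\,dx\leq C\eta\kappa^{-4}v_0^2b^{-1/2}\int_0^1d^{-1/2}\,dx_1\int_\R\rho^{-1/2-\alpha}\,dx_2
\leq C\eta\kappa^{-4}v_0^2b^{-\alpha}.
\end{equation}

On $Z_2$ we use \eqref{crude}. A vertical line with $0<x_1<1$ meets $K$, so along it $v$ first decreases and then increases. By \eqref{growth} we then have $\int_{\{\rho\leq r\}}|T_2|\,dx_2\leq Cv_0(r/(bd))^{1/4}$ for $r\geq b$. Summing over $r=2^jb$,
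$$\int_\R\rho|T_2|G\,dx_2\leq Cv_0^2(bd)^{-1/2}\sum_{j\geq0}(2^jb)^{1/2-\alpha}\leq Cv_0^2b^{-\alpha}d^{-1/2}.$$
It remains to integrate $d^{-1/2}/(1-x_1)$ over $J=\{x_1>0:\xi-\kappa<x_1<\xi'+\kappa\}$. If $\xi'\leq\xi$, then $J$ has length at most $2\kappa$ and $1-x_1\geq\varepsilon/2$ on $J$. The integral is then at most $C\kappa^{1/2}/\varepsilon=C\varepsilon^{1/2}$. If $\xi'>\xi$, then $\xi'=\varepsilon$ and $J\subset(0,2\varepsilon)$, so the integral is again at most $C\varepsilon^{1/2}$. Hence
\begin{equation}\label{Z2}
\int_{Z_2}(T_1)_+G\,dx\leq C\varepsilon^{1/2}v_0^2b^{-\alpha}.
\end{equation}

Collecting \eqref{positive part}, \eqref{far}, \eqref{Z1} and \eqref{Z2}, we obtain
$$\M(K)\geq\big(c_0-C\varepsilon^{1/2}-C\eta^{1/2}\varepsilon^{-12}\big)v_0^2b^{-\alpha}.$$
We fix $\varepsilon$ with $C\varepsilon^{1/2}\leq c_0/3$, and then $\eta_0\leq1/2$ with $C\eta_0^{1/2}\varepsilon^{-12}\leq c_0/3$. \qed

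\section{Proof of Theorem \ref{thm:Riesz}}\label{section:5}

The bodies that are not covered by Theorem \ref{thm:small} are treated with Proposition \ref{prop:dilation}. The point is that $\E(w)$ is at least quadratic in the capacity, whereas the negative term is linear and carries the factor $\alpha-1$.

\begin{lem}[Large capacity]\label{lem:large}
There is an absolute constant $C_2$ such that, for $1<\alpha\leq9/8$, every normalized body with $\eta\geq C_2(\alpha-1)$ satisfies $\M(K)\geq0$.
\end{lem}

\begin{proof}
We have $K\subset B_2(0)$, $\operatorname{diam}K\leq2$ and $7/8\leq p<1$. Let $|x|\geq8$ and $a=a_h(\Theta(x))\in K$. For $\zeta\in K$,
$$\big|(x-a)\cdot(x-\zeta)-|x-\zeta|^2\big|\leq2|x-\zeta|\leq\tfrac13|x-\zeta|^2.$$
By \eqref{gradient} it follows that $\frac23pu(x)\leq w(x)\leq\frac43pu(x)$. Also, $\eta(|x|+2)^{-p}\leq u(x)\leq\eta(|x|-2)^{-p}$. Therefore $w\geq\eta/20$ for $8\leq|x|\leq9$, and $w\leq\eta/40$ for $|x|\geq10^3$. The interaction between these two regions gives $\E(w)\geq c_1\eta^2$, with an absolute constant $c_1>0$. Since $\Capa(K)\leq4\pi^2\eta$, Proposition \ref{prop:dilation} yields
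$$4|K|\M(K)\geq2c_1\eta^2-4\pi^2(\alpha-1)\eta.$$
We take $C_2=2\pi^2/c_1$.
\end{proof}

Now let
$$\alpha_0=\min\Big\{\frac98,\,1+\frac{\eta_0}{C_2}\Big\}.$$
If $1<\alpha<\alpha_0$, every normalized body satisfies either $\eta\leq\eta_0$ or $\eta\geq C_2(\alpha-1)$. By Theorem \ref{thm:small} and Lemma \ref{lem:large}, $\M(K)\geq0$ for all smooth bodies. For $\alpha\leq1$ the same is true by Proposition \ref{prop:dilation}. Theorem \ref{thm:criterion} then gives \eqref{BM} for convex bodies, together with the assertion about equality.

Finally, let $K_0,K_1$ be arbitrary nonempty compact convex sets. We apply \eqref{BM} to $K_i+\overline{B_t(0)}$ and let $t\to0^+$. The Riesz capacity is continuous along decreasing families of compact sets \cite{Landkof}, so \eqref{BM} holds for $K_0$ and $K_1$. \qed

\begin{thebibliography}{99}

\bibitem{Abatangelo-RosOton} N. Abatangelo and X. Ros-Oton,
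Obstacle problems for integro-differential operators: higher regularity of free boundaries,
\textit{Adv. Math.} \textbf{360} (2020), 106931.

\bibitem{BKK} K. Bogdan, T. Kulczycki and M. Kwa\'snicki,
Estimates and structure of $\alpha$-harmonic functions,
\textit{Probab. Theory Related Fields} \textbf{140} (2008), 345--381.

\bibitem{Borell1} C. Borell,
Capacitary inequalities of the Brunn--Minkowski type,
\textit{Math. Ann.} \textbf{263} (1983), 179--184.

\bibitem{Borell2} C. Borell,
Hitting probabilities of killed Brownian motion: a study on geometric regularity,
\textit{Ann. Sci. \'Ecole Norm. Sup. (4)} \textbf{17} (1984), 451--467.

\bibitem{BLYZ} K. J. B\"or\"oczky, E. Lutwak, D. Yang and G. Zhang,
The log-Brunn--Minkowski inequality,
\textit{Adv. Math.} \textbf{231} (2012), 1974--1997.

\bibitem{CJL} L. A. Caffarelli, D. Jerison and E. H. Lieb,
On the case of equality in the Brunn--Minkowski inequality for capacity,
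\textit{Adv. Math.} \textbf{117} (1996), 193--207.

\bibitem{Caffarelli-Silvestre} L. A. Caffarelli and L. Silvestre,
An extension problem related to the fractional Laplacian,
\textit{Comm. Partial Differential Equations} \textbf{32} (2007), 1245--1260.

\bibitem{Colesanti-Salani} A. Colesanti and P. Salani,
The Brunn--Minkowski inequality for $p$-capacity of convex bodies,
\textit{Math. Ann.} \textbf{327} (2003), 459--479.

\bibitem{FFMMM} A. Figalli, N. Fusco, F. Maggi, V. Millot and M. Morini,
Isoperimetry and stability properties of balls with respect to nonlocal energies,
\textit{Comm. Math. Phys.} \textbf{336} (2015), 441--507.

\bibitem{Grubb} G. Grubb,
Fractional Laplacians on domains, a development of H\"ormander's theory of $\mu$-transmission pseudodifferential operators,
\textit{Adv. Math.} \textbf{268} (2015), 478--528.

\bibitem{Landkof} N. S. Landkof,
\textit{Foundations of Modern Potential Theory},
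Springer-Verlag, New York--Heidelberg, 1972.

\bibitem{Novaga-Ruffini} M. Novaga and B. Ruffini,
Brunn--Minkowski inequality for the $1$-Riesz capacity and level set convexity for the $1/2$-Laplacian,
\textit{J. Convex Anal.} \textbf{22} (2015), 1125--1134.

\bibitem{Polya-Szego} G. P\'olya and G. Szeg\H{o},
\textit{Isoperimetric Inequalities in Mathematical Physics},
Princeton University Press, Princeton, 1951.

\bibitem{Pommerenke} Ch. Pommerenke,
\"Uber die Kapazit\"at der Summe von Kontinuen,
\textit{Math. Ann.} \textbf{139} (1959), 127--132.

\bibitem{Port-Stone} S. C. Port and C. J. Stone,
Infinitely divisible processes and their potential theory I,
\textit{Ann. Inst. Fourier (Grenoble)} \textbf{21} (1971), no.~2, 157--275.

\bibitem{RosOton} X. Ros-Oton,
Nonlocal elliptic equations in bounded domains: a survey,
\textit{Publ. Mat.} \textbf{60} (2016), 3--26.

\bibitem{Schneider-Weil} R. Schneider and W. Weil,
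\textit{Stochastic and Integral Geometry},
Springer-Verlag, Berlin, 2008.

\end{thebibliography}

\end{document}
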